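\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\sg}{\varsigma}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\step}[2]{\par\medskip\noindent Step #1: #2.\par\noindent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
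\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Radiometric Force on a Thin Vane]{Radiometric Force in Continuum Limit of Linearized Boltzmann Equation around a Thin Vane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place a flat vane of zero thickness, with faces at different temperatures, in a gas obeying the steady linearized Boltzmann equation. In \cite{Einstein}, the resulting force was estimated to be of the order of the Knudsen number $\e$, while the computations in \cite{TTT2} give $\e^{3/2}$. We prove that the term of order $\e$ vanishes, and that $\e^{-3/2}$ times the force converges to a universal constant times an explicit integral along the edge. This holds for hard spheres, every smooth shape and every positive accommodation coefficient. For the BGK model, we also show that the constant is non-zero outside a discrete set of accommodation coefficients. The proof combines an exact equation on the vane with a dual test function that is corrected in a layer around the edge.
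\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

We study a steady gas flow around the vane $\overline\Omega\times\{0\}\subset\R^3$, where $\Omega\subset\R^2$ is a bounded open set with $C^\infty$ boundary $\Gamma$. Write $x=(x',x_3)$, $v=(v',v_3)$ and $\check v=(v',-v_3)$. The vane moves with velocity $Ue_3$, and its two faces have temperatures $1+\tau_\pm(x')$. The density of the gas is $M(1+f)$, with $M=(2\pi)^{-3/2}\ue^{-|v|^2/2}$. To first order in $U$ and $\tau_\pm$, the function $f=f^\e(x,v)$ satisfies
\begin{equation}\label{main eq}
\left\{
\begin{aligned}
&\e v\cdot\nabla_xf+Lf=0\quad\text{for }x\notin\overline\Omega\times\{0\},\\
&h^\pm(x',v)=(1-\alpha)h^\pm(x',\check v)+\alpha\mathcal P_\pm[h^\pm](x')+\alpha\tau_\pm(x')\frac{|v|^2-4}{2}\quad\text{for }x'\in\Omega,\ \pm v_3>0,\\
&f\to0\quad\text{as }|x|\to\infty.
\end{aligned}
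\right.
\end{equation}
Here $f^\pm$ are the traces at $x_3=\pm0$, and
\[
h^\pm=f^\pm-Uv_3,\qquad \mathcal P_\pm[h]=\sqrt{2\pi}\int_{\pm v_3<0}h\,|v_3|M\ud v.
\]
The Knudsen number is $\e\in(0,1)$. The accommodation coefficient is $\alpha\in(0,1]$, and $\alpha=1$ is diffuse reflection.

The collision operator $L$ acts in $H=L^2(\R^3,M\ud v)$, whose inner product and norm are $\br{\cdot,\cdot}$ and $\nm{\cdot}$. Let $\Pi$ be the orthogonal projection onto $\N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$, and let $\Pi^\perp=1-\Pi$. We assume the following.
\begin{itemize}
\item[(L1)] $L=\nu(|v|)-K$ with $0<\nu_0\leq\nu\leq\nu_1(1+|v|)$. The operator $K$ is real, self-adjoint and commutes with $O(3)$, and $(1+|v|)\nu^{-1}K$ is bounded on $H$.
\item[(L2)] $\ker L=\N$, and $\br{Lh,h}\geq\lambda\nm{\Pi^\perp h}^2$ for some $\lambda>0$.
\end{itemize}
Both hold for hard spheres, where $\nu\simeq1+|v|$ and $K$ is bounded \cite[Chapter 7]{CIP}, and for the BGK model $L=1-\Pi$. The viscosity coefficient is $\mu=\br{L^{-1}(v_1v_2),v_1v_2}>0$.

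Let $\B=L^2(\R^3,|v_3|M\ud v)$. A solution of \eqref{main eq} is a function
\[
f\in L^2(\R^3;H)+\dot H^1(\R^3;H),\qquad \dot H^1\subset L^6,
\]
which solves the equation in distributions for $x_3\neq0$. Its traces, taken along characteristics, are required to agree outside $\Omega$. On $\Omega$ they must belong to $L^2(\Omega;\B)$ and obey the reflection law. The quantity of interest is the normal force on the vane,
\begin{equation}\label{force}
\F^\e=-\int_\Omega\int_{\R^3}v_3^2\,(f^+-f^-)M\ud v\ud x'.
\end{equation}

\subsection{Main Result}

Let $q$ be the equilibrium charge of the vane, that is, the finite energy solution of
\begin{equation}\label{charge}
\frac1{2\pi}\int_\Omega\frac{q(y')}{|x'-y'|}\ud y'=1\quad\text{for }x'\in\Omega.
\end{equation}
Its total mass and its edge coefficient are
\[
\mathcal C_\Omega=\int_\Omega q\ud x',\qquad \kappa_\Omega(s)=\lim_{x'\to s}\operatorname{dist}(x',\Gamma)^{1/2}q(x')\quad\text{for }s\in\Gamma.
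\]
The function $\kappa_\Omega$ is smooth, non-negative and not identically zero; see Section \ref{interior section}.

\begin{theorem}\label{main 1}
Assume \textup{(L1)} and \textup{(L2)}, and let $\alpha\in(0,1]$, $U\in\R$ and $\tau_\pm\in C^1(\overline\Omega)$. Then \eqref{main eq} has exactly one solution. As $\e\to0$,
\begin{equation}\label{law}
\F^\e=-4\mu\,\mathcal C_\Omega U\,\e-\gamma_*\,\e^{3/2}\int_\Gamma(\tau_+-\tau_-)\kappa_\Omega\ud s+o(\e^{3/2}).
\end{equation}
The real number $\gamma_*$ is given by \eqref{gamma} and depends only on $L$ and $\alpha$. The velocity at which the force vanishes is
\begin{equation}\label{speed}
U^\e=-\frac{\gamma_*\,\e^{1/2}}{4\mu\,\mathcal C_\Omega}\int_\Gamma(\tau_+-\tau_-)\kappa_\Omega\ud s+o(\e^{1/2}).
\end{equation}
\end{theorem}

\begin{theorem}\label{main 2}
Let $L=1-\Pi$. The set of $\alpha\in(0,1]$ with $\gamma_*=0$ has no accumulation point in $(0,1]$. For every other $\alpha$, the force on a vane at rest with constant temperatures $\tau_+\neq\tau_-$ has the exact order $\e^{3/2}$.
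\end{theorem}

For a disk of radius $r_0$ with constant temperatures, \eqref{law} reads
\[
\F^\e=-16\mu r_0U\e-2\sqrt{2r_0}\,\gamma_*(\tau_+-\tau_-)\e^{3/2}+o(\e^{3/2}).
\]
The first term is the classical Stokes drag. The second grows like the square root of the perimeter.

\begin{remark}
Theorem \ref{main 1}, and hence the bound $\F^\e=O(\e^{3/2})$ for $U=0$, holds for hard spheres and for every $\alpha\in(0,1]$. We do not prove that $\gamma_*\neq0$ for hard spheres, or for any one prescribed value of $\alpha$. For the BGK model with $\alpha=1$, the terminal velocity computed in \cite[Table I]{TTT2} at the smallest Knudsen number corresponds to $\gamma_*\approx1.2$. Our results concern the linearized equation and vanes of zero thickness.
\end{remark}

\subsection{Background and Methods}

Kinetic explanations of Crookes' radiometer go back to Maxwell \cite{Maxwell} and Reynolds \cite{Reynolds}; see \cite{KGGS} for the history. In 1924, Einstein \cite{Einstein} argued that the pressures on the two faces of a large vane are equal except in a strip along the edge, about one mean free path wide. He concluded that the force per unit length of the edge is of the order
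\[
\text{pressure}\times\text{mean free path}\times\Delta T/T.
\]
In our variables this gives $|\F^\e|\simeq\e|\Gamma||\tau_+-\tau_-|$. The estimate has remained in use, for instance in the design of perforated vanes \cite{Scandurra}.

Flows induced at a sharp edge were later computed from kinetic equations in \cite{ASM} and \cite{TA}. The closest work to ours is that of Tomita, Taguchi and Tsuji \cite{TTT1,TTT2}, who solved \eqref{main eq} numerically for a disk, with the BGK model and $\alpha=1$. They found a stress of order one in a strip of width $O(\e)$, as Einstein expected. Yet they found a total force of order $\e^{3/2}$ and a terminal velocity of order $\e^{1/2}$.

To our knowledge, no proof of either scaling of the force has been given, for any collision model. The hydrodynamic limits of the steady Boltzmann equation in \cite{EGKM2} and \cite{EGM} require a smooth wall. Corner layers were recently constructed in \cite{OW} for the scalar neutron transport equation in polygons. A vane has an edge of opening angle $2\pi$. Moreover, the total force turns out to be smaller than the stress near the edge would indicate, so it cannot be read off from the size of the layer.

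Theorem \ref{main 1} shows that Einstein's estimate does not hold for \eqref{main eq}. The reason is a cancellation. We reduce \eqref{main eq} to an equation for the jump of $f$ across the vane. On the normal stress, the symbol of this equation behaves like $(2\mu\e|\xi|)^{-1}$. The stress profile in the edge layer therefore lies in $\dot H^{-1/2}(\R)$, where an integrable function must have zero mean.

To extract what is left, we test the equation with the Stokes traction $q$, corrected within distance $O(\e)$ of $\Gamma$. Both this test function and the wall temperature leave residuals concentrated at the edge, and the pairing of the two gives \eqref{law}. This is a quantitative form of the reciprocity between force and heat flux \cite{Takata}, which is used in \cite{TTT2} to check the computations. The kernel of $L$ is controlled by a Fourier version of the test function method of \cite{EGKM1} and \cite{GW}. The limit at the edge is taken by two-scale convergence for boundary layers, in the spirit of \cite{AC}.

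For Theorem \ref{main 2}, we continue the edge problem analytically in the parameter $\alpha/(2-\alpha)$. When this parameter tends to infinity, the problem becomes a scalar Wiener--Hopf equation. The sign then follows from a bound on the phase of its factor, a device familiar from fluctuation theory \cite{Kwasnicki}.

\subsection{Notation and Structure}

Constants $C,c>0$ may depend on $L$, $\alpha$, $\Omega$ and the data, but never on $\e$ or on the frequency. We use $\hat u(\xi)=\int\ue^{-i\xi\cdot x}u\ud x$, $\D=-i\nabla_{x'}$ and $\D_y=-i\partial_y$. Functions on $\Omega$ or $\R_+$ are extended by zero. The inner product and norm of $\B$ are $(\cdot,\cdot)_\B$ and $|\cdot|_\B$. Those of an $L^2$ space in the spatial variables are $(\cdot,\cdot)$ and $\nm{\cdot}_2$. The subspace of $\B$ of functions even in $v_3$ is $\B_e$. We set
\[
\sg=\sgn v_3,\qquad \ell=|v_3|,\qquad \sigma(\phi)=(\phi,\ell)_\B,\qquad \chi=\frac{|v|^2-5}2,\qquad \beta=\frac{\alpha}{2-\alpha}.
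\]
Let $P$ be the orthogonal projection of $\B$ onto the constants and $Q=1-P$. Then $\sigma(1)=1$, $\sigma(\chi)=0$ and $Q\chi=(|v|^2-4)/2$.

Section 2 derives the equation on the vane. Section 3 constructs the test function and identifies the residuals. Section 4 solves the edge layer problem and studies $\gamma_*$. Section 5 estimates the remainders, and Section 6 completes the proofs of Theorems \ref{main 1} and \ref{main 2}.

\section{Boundary Formulation}

\subsection{Kernel Estimate}

For $k=(\xi,k_3)\neq0$, let $G_0=G_0(k)=(\nu+iv\cdot k)^{-1}$ and $\delta_k=\min(1,|k|)$. Define the dual pair of norms
\[
|h|_k=\nm{\Pi^\perp h}+\delta_k\nm{\Pi h},\qquad |S|_k^*=\nm{\Pi^\perp S}+\delta_k^{-1}\nm{\Pi S}.
\]

\begin{lemma}\label{resolvent}
The operator $L+iv\cdot k$ has a bounded inverse $G=G(k)$, with $G(k)^*=G(-k)$ and
\begin{equation}\label{G bound}
|GS|_k\leq C|S|_k^*,\qquad \nm{(1+|v|)GS}\leq C\big(\nm{(1+|v|)S}+\nm{GS}\big).
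\end{equation}
In particular, $|\br{GS,S'}|\leq C|S|_k^*|S'|_k^*$ and $\nm{G}\leq C\delta_k^{-2}$.
\end{lemma}

\begin{proof}
By rotation, take $k=\rho e_1$ with $\rho>0$. Let $(L+i\rho v_1)h=S$. Testing with $h$ gives $\lambda\nm{\Pi^\perp h}^2\leq|S|_k^*|h|_k$. Testing with $v_1\Pi h$ gives
\[
i\rho\nm{v_1\Pi h}^2=\br{S,v_1\Pi h}-\br{\Pi^\perp h,L(v_1\Pi h)}-i\rho\br{\Pi^\perp h,v_1^2\Pi h}.
\]
Since $\N$ is a finite-dimensional space of polynomials, this implies $\delta_k\nm{\Pi h}\leq C(\nm{S}+\nm{\Pi^\perp h})$. The two bounds together give $|h|_k\leq C|S|_k^*$.

The closed operator $L+iv\cdot k$ and its adjoint $L-iv\cdot k$ are thus bounded below, so both are invertible. The weighted bound follows from $GS=G_0(S+KGS)$ and (L1).
\end{proof}

In the same way, $(1+|v|)L^{-1}S\in H$ for every polynomial $S\perp\N$.

\subsection{Boundary Operator}

Fix $\xi\neq0$ and $\phi\in\B$. We have $\int_\R|G_0|^2\ud k_3=\pi/(\nu|v_3|)$. By duality, (L1) gives $\nm{Kh}\leq C\nm{\nu(1+|v|)^{-1}h}$. Hence
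\begin{equation}\label{first flight}
\int_\R\nm{G_0v_3\phi}^2\ud k_3\leq C|\phi|_\B^2,\qquad \nm{KG_0v_3\phi}\leq C|\phi|_\B\quad\text{for a.e. }k_3.
\end{equation}
Put $Gv_3\phi=G_0v_3\phi+GKG_0v_3\phi$. For a.e. $k_3$, this is the only $h\in H$ with $(\nu+iv\cdot k)h-Kh=v_3\phi$. The inverse Fourier transform of $2Gv_3\phi$ in $k_3$ is a function $f_\xi\in L^2(\R_z;H)$ which solves
\begin{equation}\label{slab}
v_3\partial_zf_\xi+(\nu+iv'\cdot\xi)f_\xi=Kf_\xi+2v_3\phi\,\delta(z).
\end{equation}

The term $2G_0v_3\phi$ contributes $2\sg\id_{\{zv_3>0\}}\ue^{-(\nu+iv'\cdot\xi)z/v_3}\phi$ to $f_\xi$. The other term equals $2G_0TG_0v_3\phi$, where $T=K+KGK$. It is integrable in $k_3$ for a.e. $v$, so its contribution is continuous in $z$. Therefore
\begin{equation}\label{traces}
f_\xi(\pm0)=\sg\Lambda(\xi)\phi\pm\phi,\qquad \Lambda(\xi)\phi:=\phi+\frac{\sg}{\pi}\int_\R G_0TG_0v_3\phi\ud k_3.
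\end{equation}
Equivalently,
\begin{equation}\label{Lambda form}
(\Lambda\phi,\phi')_\B=(\phi,\phi')_\B+\frac1\pi\int_\R\br{TG_0v_3\phi,\overline{G_0}v_3\phi'}\ud k_3.
\end{equation}

\begin{lemma}\label{Lambda basic}
The operator $\Lambda(\xi)$ is strongly continuous in $\xi\neq0$. It commutes with $v\mapsto\check v$ and is covariant under simultaneous rotations of $\xi$ and $v'$. Moreover,
\[
\nm{\Lambda(\xi)}_{\B\to\B}\leq C(1+|\xi|^{-1}),\qquad \Lambda(\xi)^*=\Lambda(-\xi),\qquad \re(\Lambda(\xi)\phi,\phi)_\B\geq0.
\]
\end{lemma}

\begin{proof}
The norm bound follows from \eqref{Lambda form}, \eqref{first flight} and $\nm{G}\leq C(1+|k|^{-2})$. The symmetries and the formula for the adjoint follow from \eqref{Lambda form} by changing variables.

The operator $1+KG=(1-KG_0)^{-1}$ is locally bounded in $k\neq0$, hence strongly continuous, and so is $T=(1+KG)K$. For fixed $v$, a change of $\xi$ only translates the function $k_3\mapsto G_0$ in $L^2(\R)$. Dominated convergence then gives the strong continuity of $\Lambda$.

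Finally, multiply \eqref{slab} by $\overline{f_\xi}$ and integrate over $z\neq0$ and $v$. By \eqref{traces} and (L2),
\[
2\re(\Lambda\phi,\phi)_\B=\int_\R\Big(\nm{\nu^{1/2}f_\xi}^2-\br{Kf_\xi,f_\xi}\Big)\ud z\geq0.\qedhere
\]
\end{proof}

\subsection{Low Frequency Expansion}

For $E\in\{1,\chi\}$ and $\rho>0$, let $m_E(\rho)=\br{G(\rho e_1)v_2E,v_2}$. This number is real, because the reflection $v_1\mapsto-v_1$ has the same effect as complex conjugation. Set
\[
a(\xi)=(\Lambda(\xi)1,1)_\B,\qquad b(\xi)=(\Lambda(\xi)\chi,1)_\B.
\]

\begin{lemma}\label{expansion}
On $\B_e$ we have
\begin{equation}\label{split}
\Lambda(\xi)\phi=\frac{\sigma(\phi)}{2\mu|\xi|}\,\ell+\Lambda_b(\xi)\phi,
\end{equation}
where $\Lambda_b(\xi)$ is bounded uniformly in $\xi$, and
\begin{equation}\label{decay}
|\Lambda_b(\xi)1|_\B\leq C\min(1,|\xi|^{1/2}),\qquad |\Lambda(\xi)\chi|_\B\leq C\min(1,|\xi|^{3/4}).
\end{equation}
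Also,
\begin{equation}\label{ab}
a(\xi)=\frac1\pi\int_\R\frac{|\xi|^2}{|k|^2}m_1(|k|)\ud k_3,\qquad b(\xi)=\frac1\pi\int_\R\frac{|\xi|^2}{|k|^2}m_\chi(|k|)\ud k_3.
\end{equation}
\end{lemma}

\begin{proof}
For $|\xi|\geq1$ the bounds are contained in Lemma \ref{Lambda basic}, so we prove them for $|\xi|\leq1$.

\step{1}{Functions without normal stress}
Let $\psi\in\B_e$ with $\sigma(\psi)=0$. By parity, $\int v_3\psi EM\ud v=0$ for every $E\in\N$. Since $KE=\nu E$, we get
\[
\br{KG_0v_3\psi,E}=\br{G_0v_3\psi,\nu E}=\br{G_0v_3\psi,i(v\cdot k)E}.
\]
Thus $|KG_0v_3\psi|_k^*\leq C\nm{G_0v_3\psi}$, and the same holds with $\overline{G_0}$. Lemma \ref{resolvent}, \eqref{first flight} and \eqref{Lambda form} yield
\begin{equation}\label{psi psi}
|(\Lambda\psi,\psi')_\B|\leq C|\psi|_\B|\psi'|_\B\quad\text{if }\sigma(\psi)=\sigma(\psi')=0.
\end{equation}
For $S\in H$ and $\phi'\in\B_e$, the identity $GS=G_0(S+KGS)$ gives
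\begin{equation}\label{pairing}
\br{GS,v_3\phi'}=\br{S,\overline{G_0}v_3\phi'}+\br{GS,K\overline{G_0}v_3\phi'}.
\end{equation}
In particular,
\begin{equation}\label{S psi}
|\br{GS,v_3\psi}|\leq C\nm{S}\nm{\overline{G_0}v_3\psi}\quad\text{if }S\perp\N\text{ and }\sigma(\psi)=0.
\end{equation}

\step{2}{Reduction to transverse modes}
Define the unit vector $\omega\perp k$ by
\[
e_3=\frac{k_3}{|k|^2}k+\frac{|\xi|}{|k|}\omega,\qquad\text{so that}\qquad \frac{|\xi|}{|k|}\omega=\frac{(-k_3\xi,|\xi|^2)}{|k|^2}.
\]
For $E\in\{1,\chi\}$ we have $(L+iv\cdot k)E=i(v\cdot k)E$, and hence
\[
Gv_3E=\frac{k_3}{i|k|^2}E+\frac{|\xi|}{|k|}G\big((v\cdot\omega)E\big).
\]
The first term contributes $\sgn(z)\ue^{-|\xi||z|}E$ to $f_\xi$, and its two traces have zero sum. The second is integrable in $k_3$ for a.e. $v$, by the Cauchy--Schwarz inequality and $G=G_0(1+KG)$. So \eqref{traces} gives
\begin{equation}\label{transverse}
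(\Lambda E,\phi')_\B=\frac1\pi\int_\R\frac{|\xi|}{|k|}\br{G((v\cdot\omega)E),v_3\phi'}\ud k_3.
\end{equation}
The function $G((v\cdot\omega)E)$ is odd under the reflection along $\omega$, and $\omega_3=|\xi|/|k|$. Taking $\phi'=1$ proves \eqref{ab}.

\step{3}{The case $E=\chi$}
Work in a frame where $k=\rho e_1$ and $\omega=e_2$. We have $v_2\chi\perp\N$. Let $B_\chi=L^{-1}(v_2\chi)$. Then
\[
G(v_2\chi)=B_\chi-i\rho G(v_1B_\chi).
\]
The function $v_1B_\chi$ is odd in both $v_1$ and $v_2$, so it is orthogonal to $\N$. By \eqref{G bound}, $\nm{G(v_2\chi)}\leq C$ for $\rho\leq1$. For $\rho\geq1$ the same bound is immediate. Therefore $\nm{(1+|v|)G(v_2\chi)}\leq C$ for all $\rho$.

Return to the original frame. By this bound and \eqref{pairing}, the bracket in \eqref{transverse} is at most $C\min(|\phi'|_\B,\nm{\overline{G_0}v_3\phi'})$. We use the first quantity for $|k_3|\leq1$, and the second one with \eqref{first flight} for $|k_3|\geq1$. This gives
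\[
|\Lambda\chi|_\B\leq C|\xi|\ln(2/|\xi|)\leq C|\xi|^{3/4}.
\]

\step{4}{The case $E=1$}
In the frame of Step 3, let $B=L^{-1}(v_1v_2)$ and $S_1=v_2-v_1B/\mu$. The function $S_1$ is even in $v_1$, odd in $v_2$ and orthogonal to $v_2$. Thus $S_1\perp\N$ and $S_1\perp B$. Applying $L+i\rho v_1$ to both sides shows that
\begin{equation}\label{Stokes mode}
Gv_2=\frac{v_2-i\rho B}{\mu\rho^2}+GS_1.
\end{equation}
The same formula with $-\rho$ in place of $\rho$ gives
\[
\br{GS_1,v_2}=\br{S_1,G(-k)v_2}=\br{S_1,G(-k)S_1}=O(1).
\]

We insert the three terms of \eqref{Stokes mode}, written in the original frame, into \eqref{transverse}. The first one gives
\[
\frac{\overline{\sigma(\phi')}}{\pi\mu}\int_\R\frac{|\xi|^2}{|k|^4}\ud k_3=\frac{\overline{\sigma(\phi')}}{2\mu|\xi|}.
\]
The second one involves $|k|^{-2}L^{-1}$ applied to $(v\cdot k)(v\cdot\omega)|\xi|/|k|$. Only the part of this polynomial that is odd in $v_3$ pairs with $v_3\phi'$, and this part is $v_3(v'\cdot\xi)(|\xi|^2-k_3^2)/|k|^2$. Its contribution vanishes, because
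\[
\int_\R\frac{|\xi|^2-k_3^2}{|k|^4}\ud k_3=\int_\R\partial_{k_3}\frac{k_3}{|k|^2}\ud k_3=0.
\]
The third term therefore equals $(\Lambda_b1,\phi')_\B$. For $\phi'=1$ it is at most $C\int|\xi|^2|k|^{-2}\ud k_3\leq C|\xi|$. For $\phi'=\psi$ with $\sigma(\psi)=0$, it is at most $C|\xi|^{1/2}|\psi|_\B$, by \eqref{S psi}, \eqref{first flight} and the Cauchy--Schwarz inequality.

\step{5}{Conclusion}
Every $\phi\in\B_e$ has the form $\sigma(\phi)1+\psi$ with $\sigma(\psi)=0$. So Steps 3 and 4 prove \eqref{decay}. Since $\Lambda_b(\xi)^*=\Lambda_b(-\xi)$, the uniform bound for $\Lambda_b$ follows from \eqref{decay} and \eqref{psi psi}.
\end{proof}

\begin{lemma}\label{coercive}
We have $a(\xi)\geq c(1+|\xi|^{-1})$. For every $\beta>0$ there is $c_\beta>0$ such that
\[
\re\big((\Lambda(\xi)+\beta Q)\phi,\phi\big)_\B\geq c_\beta\big(|\phi|_\B^2+|\xi|^{-1}|\sigma(\phi)|^2\big)\quad\text{for }\phi\in\B_e.
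\]
\end{lemma}

\begin{proof}
Let $h=G(\rho e_1)v_2$. Then $m_1(\rho)=\br{Lh,h}\geq\lambda\nm{\Pi^\perp h}^2$. If $\zeta$ is even in $v_1$ and odd in $v_2$, then $v_1\zeta\perp\N$, and testing the equation for $h$ gives
\[
|\br{v_2,\zeta}|\leq\nm{\Pi^\perp h}\big(\nm{L\zeta}+\rho\nm{v_1\zeta}\big).
\]
For $\rho\leq1$, the choice $\zeta=v_2$ yields $m_1\geq c\rho^{-2}$. For $\rho\geq1$, take $\zeta=v_2\id_{\{|v_1|\leq1/\rho\}}$. The left side is then at least $c/\rho$, and the last factor is at most $C\rho^{-1/2}$. So $m_1\geq c/\rho$. Restricting \eqref{ab} to $|k_3|\leq|\xi|$ gives the bound on $a$.

Now write $\phi=\sigma(\phi)1+\psi$. Since $\psi=Q\phi-\sigma(Q\phi)1$, we have $|\psi|_\B\leq C|Q\phi|_\B$. Lemma \ref{expansion} and $a\geq c$ imply
\[
\re(\Lambda\phi,\phi)_\B\geq\tfrac12a|\sigma(\phi)|^2-C|Q\phi|_\B^2.
\]
The left side is non-negative, so it also dominates any multiple of the right side by a factor in $(0,1)$. We take this factor small compared with $\beta$ and add $\beta|Q\phi|_\B^2$.
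\end{proof}

\subsection{Well-Posedness}

On $X=L^2(\Omega;\B_e)$, define
\[
\A_\e(\phi,\phi')=\frac1{4\pi^2}\int_{\R^2}\big((\Lambda(\e\xi)+\beta Q)\hat\phi,\hat\phi'\big)_\B\ud\xi,\qquad \nm{\phi}_\e^2=\nm{\phi}_2^2+\nm{|\e\D|^{-1/2}\sigma(\phi)}_2^2.
\]
As $\Omega$ is bounded, $\sup|\hat\phi|_\B\leq C\nm{\phi}_2$. So for fixed $\e$ the norm $\nm{\cdot}_\e$ is equivalent to $\nm{\cdot}_2$, and $\id_\Omega\Lambda(\e\D)$ is bounded on $L^2(\Omega;\B)$. Lemma \ref{coercive} gives, uniformly in $\e$,
\begin{equation}\label{energy}
\re\A_\e(\phi,\phi)\geq c\nm{\phi}_\e^2.
\end{equation}

\begin{theorem}\label{reduction}
The problem \eqref{main eq} has exactly one solution. With $\tau=(\tau_+-\tau_-)/2$, its force is
\begin{equation}\label{force 2}
\F^\e=-2\int_\Omega\sigma(\phi_e)\ud x',
\end{equation}
where $\phi_e\in X$ is determined by
\begin{equation}\label{vane eq}
\A_\e(\phi_e,\phi')=(U\ell+\beta\tau Q\chi,\phi')\quad\text{for all }\phi'\in X.
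\end{equation}
\end{theorem}

\begin{proof}
\step{1}{Representation by the jump}
Let $f$ be a solution and $\phi=(f^+-f^-)/2\in L^2(\Omega;\B)$. Then $\e v\cdot\nabla_xf+Lf=2\e v_3\phi\,\delta(x_3)$ in $\R^3$. In our class of solutions, $\hat f$ is a locally integrable function with values in $H$. Hence
\begin{equation}\label{representation}
\hat f(k)=2\e\,G(\e k)v_3\hat\phi(\xi).
\end{equation}

Conversely, take any $\phi\in L^2(\Omega;\B)$ and define $f$ by \eqref{representation}. By \eqref{first flight} and Lemma \ref{resolvent}, $\hat f$ is the sum of an $L^2$ function and a function bounded by $C_\e|k|^{-2}\id_{\{|k|\leq1\}}$. So $f\in L^2+\dot H^1$, and $f$ solves the equation for $x_3\neq0$. By \eqref{traces}, its traces are $f^\pm=\sg\Lambda(\e\D)\phi\pm\phi$. They agree outside $\Omega$ and are square integrable on $\Omega$.

\step{2}{The reflection law}
Denote the parts even and odd in $v_3$ by the subscripts $e$ and $o$. The boundary condition in \eqref{main eq} says that
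\[
h_e^\pm\pm\sg h_o^\pm=(1-\alpha Q)(h_e^\pm\mp\sg h_o^\pm)+\alpha\tau_\pm Q\chi.
\]
Its $P$ component is $P(\sg h_o^\pm)=0$. It is therefore equivalent to $\pm\sg h_o^\pm+\beta Qh_e^\pm=\beta\tau_\pm Q\chi$. By Step 1,
\[
h_e^\pm=\sg\Lambda(\e\D)\phi_o\pm\phi_e,\qquad h_o^\pm=\sg\Lambda(\e\D)\phi_e\pm\phi_o-Uv_3.
\]
The difference of the two conditions is \eqref{vane eq}. Their sum is the following equation for $\psi=\sg\phi_o$:
\[
\psi+\beta Q\sg\Lambda(\e\D)\sg\psi=\tfrac12\beta(\tau_++\tau_-)Q\chi\quad\text{in }\Omega.
\]

The Lax--Milgram lemma solves \eqref{vane eq} uniquely, by \eqref{energy}. It also solves the last equation uniquely in $L^2(\Omega;Q\B_e)$, because $\re\Lambda\geq0$. Finally, \eqref{force 2} is a restatement of \eqref{force}.
\end{proof}

\section{Asymptotic Analysis}

\subsection{Interior Solution}\label{interior section}

By \eqref{split}, the formal leading part of $\phi_e$ away from $\Gamma$ is $\tau\chi+2\mu\e Uq$. Indeed, \eqref{charge} means that $|\D|^{-1}q=1$ in $\Omega$.

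Fix a smooth function $d$ on $\R^2$ which is positive exactly in $\Omega$. We require it to equal the signed distance to $\Gamma$ where that distance is less than a small $d_0$ in absolute value, and to satisfy $|d|\geq d_0$ elsewhere. We use the following known result on screen problems \cite{CDD}, \cite{Grubb}: \emph{the solution of \eqref{charge} has the form $q=q_0d^{-1/2}$ with $q_0\in C^\infty(\overline\Omega)$.} Thus $\kappa_\Omega=q_0|_\Gamma$. For a disk of radius $r_0$,
\[
q=\frac2\pi(r_0^2-|x'|^2)^{-1/2},\qquad \mathcal C_\Omega=4r_0,\qquad \kappa_\Omega=\frac1\pi\sqrt{2/r_0}.
\]

Let $u$ be the equilibrium potential of the vane in $\R^3$. Then $u\leq1$, $u=1$ on the vane and $q=-\partial_3u(x',+0)$. Hence $q\geq0$ and $\kappa_\Omega\geq0$. Next take a disk that contains $\Omega$ and touches $\Gamma$ at a point $s_0$. Its potential is at least $u$, so its charge is at most $q$ on $\Omega$. This gives $\kappa_\Omega(s_0)>0$, and therefore
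\begin{equation}\label{kappa positive}
\int_\Gamma\kappa_\Omega\ud s>0.
\end{equation}

\subsection{Local Coordinate System}

For $|d|<d_0$, write $x'=s+d\,\n(s)$ with $s\in\Gamma$ and $\n=\nabla d$. We choose $d_0$ so that the Jacobian lies in $[1/2,2]$. The stretched variable is $y=d/\e$. For a separable Hilbert space $\mathcal E$ and $V\in L^2(\Gamma\times\R;\mathcal E)$, define
\[
\I_\e V(x')=V(s,d/\e)\id_{\{|d|<d_0\}}.
\]
Then $\nm{\I_\e V}_2^2\leq2\e\nm{V}_2^2$, and $\e^{-1}(\I_\e V,\I_\e V')\to(V,V')$ as $\e\to0$.

\begin{definition}
A family $u_\e\in L^2(\R^2;\mathcal E)$ has the \emph{profile} $V$ if $\nm{u_\e-\I_\e V}_2=o(\e^{1/2})$. It has the \emph{weak profile} $V$ if $\nm{u_\e}_2=O(\e^{1/2})$ and $\e^{-1}(u_\e,\I_\e V')\to(V,V')$ for every $V'$.
\end{definition}

A profile is a weak profile. If $\nm{u_\e}_2\leq C\e^{1/2}$, then a subsequence has a weak profile $V$, and $\nm{V}_2\leq C$ with the same constant. If $u_\e$ has the weak profile $V$ and $u'_\e$ has the profile $V'$, then
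\begin{equation}\label{weak strong}
\e^{-1}(u_\e,u'_\e)\to(V,V').
\end{equation}

\begin{lemma}\label{multiplier}
Let $\Theta(\xi):\mathcal E\to\mathcal E'$ be uniformly bounded and strongly continuous for $\xi\neq0$. If $u_\e$ has the profile $V$, then $\Theta(\e\D)u_\e$ has the profile $\Theta(\n(s)\D_y)V$.
\end{lemma}

\begin{proof}
By uniform boundedness and density, we may assume that $u_\e=\I_\e V$ and $V=g(s)\Psi'(y)E$, with $g\in C^\infty(\Gamma)$, $\Psi\in C_c^\infty(\R)$ and $E\in\mathcal E$. We may then regard $\Theta$ as the vector-valued function $\Theta E$ and $u_\e$ as a scalar. Extend $g$ to be constant along normals. We have
\[
\nm{u_\e-\e\dv\big(g\Psi(d/\e)\nabla d\big)}_2\leq C\e^{3/2},\qquad \nm{\e\nabla u_\e}_2\leq C\e^{1/2}.
\]
Hence the $L^2$ norm of $\hat u_\e$ outside the annulus $\delta\leq|\e\xi|\leq1/\delta$ is at most $C(\delta+\e)\e^{1/2}$. The transform of $\Psi'$ likewise has norm at most $C\delta$ outside $\delta\leq|\eta|\leq1/\delta$. On the annulus we approximate $\Theta$ uniformly by smooth functions. It therefore suffices to treat $\Theta\in C_c^\infty(\R^2;\mathcal E')$.

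Let $\check\Theta$ be the kernel of such a symbol. Then $\Theta(\e\D)u_\e=\int\check\Theta(z)u_\e(\cdot-\e z)\ud z$. Near $\Gamma$ we have $d(x'-\e z)/\e=d(x')/\e-\n\cdot z+O(\e)$ for fixed $z$. So $u_\e(\cdot-\e z)$ has the profile $g(s)\Psi'(y-\n(s)\cdot z)$. Minkowski's inequality and dominated convergence in $z$ finish the proof.
\end{proof}

By duality, Lemma \ref{multiplier} with a scalar symbol also holds for weak profiles. The next lemma covers functions that are not square integrable in $y$.

\begin{lemma}\label{tail}
Let $p\in\{0,-1/2\}$ and $p+1/2<t\leq1$. Let $Z$ be a bounded function with $Z=0$ for $y<0$ and $Z=y^p$ for $y\geq2$. Suppose that $\Theta:\R^2\setminus\{0\}\to\mathcal E$ is continuous and $|\Theta(\xi)|\leq C\min(1,|\xi|^t)$. Then, for $g\in C^1(\overline\Omega)$, the family $\Theta(\e\D)\big(gZ(d/\e)\big)$ has the profile $g(s)\Theta(\n(s)\D_y)Z$.
\end{lemma}

Here $\Theta(\n\D_y)Z$ is the $L^2$ function whose transform is $\Theta(\eta\n)\hat Z(\eta)$ for $\eta\neq0$.

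\begin{proof}
A dyadic partition of unity gives $Z=Z_0+\sum_{j\geq1}Z_j$. Here $Z_0$ has bounded support, and $Z_j=y^p\zeta(2^{-j}y)$ for a fixed $\zeta\in C_c^\infty((1,4))$. Let $u_j=gZ_j(d/\e)$. For $j\geq1$, this function vanishes unless $2^j\e\leq C$, and its support has area at most $C2^j\e$. Thus
\[
\nm{u_j}_2\leq C\e^{1/2}2^{j(p+1/2)},\qquad \nm{\e\nabla u_j}_2\leq C\e^{1/2}2^{j(p-1/2)}.
\]
By interpolation, $\nm{\Theta(\e\D)u_j}_2\leq C\e^{1/2}2^{j(p+1/2-t)}$. In the same way, $\nm{\Theta(\n\D_y)Z_j}_2\leq C2^{j(p+1/2-t)}$. Both series converge geometrically. Each $u_j$ has the profile $g(s)Z_j(y)$, so Lemma \ref{multiplier} applies term by term.
\end{proof}

\subsection{Matching of Interior Solution and Edge Layer}

The function $q$ is not in $L^2(\Omega)$, so we correct it near the edge without changing its mass. Fix a smooth $\vartheta$ with $\vartheta=0$ for $y\leq1$ and $\vartheta=1$ for $y\geq2$. Set
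\[
\Upsilon(y)=2y_+^{1/2}(\vartheta(y)-1),\qquad \Sigma_0(y)=y^{-1/2}\id_{\{y>0\}},\qquad \Sigma=\Sigma_0+\Upsilon'.
\]
Then $\Upsilon$ is continuous and supported in $[0,2]$. The function $\Sigma$ is smooth, vanishes for $y\leq1$ and equals $y^{-1/2}$ for $y\geq2$. For $2\e<d_0$, let $Y_\e=q_0\Upsilon(d/\e)\nabla d$ and
\begin{equation}\label{test}
z_\e=\e^{1/2}q+\e\dv Y_\e=q_0\Sigma(d/\e)+\e\Upsilon(d/\e)\dv(q_0\nabla d).
\end{equation}
The last term is $O(\e^{3/2})$ in $L^2$. We regard $z_\e$ as an element of $X$ that is constant in $v$. It satisfies
\begin{equation}\label{test bounds}
\int_\Omega z_\e\ud x'=\e^{1/2}\mathcal C_\Omega,\qquad \nm{z_\e}_2\leq C\e^{1/2}|\ln\e|^{1/2}.
\end{equation}

Define the residuals
\[
r_\e=\Lambda(\e\D)(\tau\id_\Omega\chi),\qquad r_\e^\pm=\frac{\ell}{2\mu}|\D|^{-1}\dv Y_\e+\Lambda_b(\pm\e\D)z_\e.
\]
For a unit vector $\n\in\R^2$, their one-dimensional counterparts are
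\[
\mathscr R_\n=\Lambda(\n\D_y)(\id_{\{y>0\}}\chi),\qquad \mathscr R_\n^\pm=\frac{\ell}{2\mu}|\D_y|^{-1}\Upsilon'+\Lambda_b(\pm\n\D_y)\Sigma.
\]
Finally, put
\[
J_0=\frac1{2\pi}\int_\R\frac{b(\eta)}{i\eta}\,\overline{\hat\Sigma(\eta)}\ud\eta,
\]
where we write the radial functions $a$ and $b$ as even functions of one variable.

\begin{lemma}\label{matching}
For all $\phi\in X$,
\begin{equation}\label{duality}
\A_\e(\phi,z_\e)=\frac{\e^{-1/2}}{2\mu}\int_\Omega\sigma(\phi)\ud x'+(\phi,r_\e^-),\qquad
\A_\e(z_\e,\phi)=\frac{\e^{-1/2}}{2\mu}(\ell,\phi)+(r_\e^+,\phi).
\end{equation}
The family $r_\e$ has the profile $\tau(s)\mathscr R_{\n(s)}$, and $r_\e^\pm$ has the profile $\kappa_\Omega(s)\mathscr R^\pm_{\n(s)}$. Moreover,
\begin{equation}\label{direct}
\e^{-1}(r_\e,z_\e)\to J_0\int_\Gamma\tau\kappa_\Omega\ud s.
\end{equation}
\end{lemma}

\begin{proof}
In $\Omega$ we have $|\e\D|^{-1}z_\e=\e^{-1/2}+|\D|^{-1}\dv Y_\e$. Together with \eqref{split} and $Q1=0$, this proves \eqref{duality}.

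The profile of $r_\e$ follows from \eqref{decay} and Lemma \ref{tail} with $(p,t)=(0,3/4)$. The profile of $\Lambda_b(\pm\e\D)z_\e$ follows from \eqref{test}, \eqref{decay} and Lemma \ref{tail} with $(p,t)=(-1/2,1/2)$. The field $Y_\e$ has the profile $\kappa_\Omega\Upsilon\n$, and $|\D|^{-1}\dv$ has the bounded symbol $i\xi/|\xi|$, which is invariant under scaling. Lemma \ref{multiplier} gives the remaining part of the profile of $r_\e^\pm$.

For \eqref{direct}, let $\Theta=\min(1,|\xi|^{1/8})$ and write
\[
(r_\e,z_\e)=\big((b/\Theta)(\e\D)(\tau\id_\Omega),\ \Theta(\e\D)z_\e\big).
\]
Lemma \ref{tail} applies to the first factor with $(p,t)=(0,5/8)$, and to the second with $(p,t)=(-1/2,1/8)$. The claim follows from \eqref{weak strong} and Plancherel's theorem.
\end{proof}

\section{Edge Layer Problem}

In this section $\beta$ is allowed to be any positive number.

\subsection{Well-Posedness}

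Let $X_+$ be the Hilbert space of $V\in L^2(\R_+;\B_e)$ with
\[
\nm{V}_{X_+}^2=\nm{V}_2^2+\nm{|\D_y|^{-1/2}\sigma(V)}_2^2<\infty.
\]
By Lemmas \ref{expansion} and \ref{coercive}, the form
\[
\A_\n(V,\Phi)=\frac1{2\pi}\int_\R\big((\Lambda(\eta\n)+\beta Q)\hat V,\hat\Phi\big)_\B\ud\eta
\]
is bounded and coercive on $X_+$. The edge layer is the unique $V_\n\in X_+$ with
\begin{equation}\label{edge eq}
\A_\n(V_\n,\Phi)=-(\mathscr R_\n,\Phi)\quad\text{for all }\Phi\in X_+.
\end{equation}
We define
\begin{equation}\label{gamma}
\gamma_*=-2\mu\big(J_0+(V_\n,\mathscr R_\n^-)\big).
\end{equation}
By rotational covariance, this number does not depend on $\n$. It is real, because all the operators above map real functions to real functions.

\begin{lemma}\label{density}
The functions $\Phi=\Phi_1+\Psi'$, with $\Psi\in C_c^\infty(\R_+)$, $\Phi_1\in C_c^\infty(\R_+;\B_e)$ and $\sigma(\Phi_1)=0$, are dense in $X_+$.
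\end{lemma}

\begin{proof}
The part with $\sigma=0$ carries only the $L^2$ norm. So it suffices to approximate a scalar $\theta\in X_+$. For $\delta>0$, let $\hat\Psi_\delta=\hat\theta/(\delta+i\eta)$. Then $\Psi_\delta\in H^1(\R)$ is supported in $[0,\infty)$, so it belongs to $H_0^1(\R_+)$. By dominated convergence, $\Psi_\delta'\to\theta$ in $X_+$ as $\delta\to0$. Since $\nm{\Psi'}_{X_+}\leq C\nm{\Psi}_{H^1}$, it remains to approximate $\Psi_\delta$ in $H_0^1(\R_+)$.
\end{proof}

\subsection{Non-Degeneracy}

\begin{theorem}\label{nondegenerate}
The function $\beta\mapsto\gamma_*$ is real analytic on $(0,\infty)$. For $L=1-\Pi$, it has a strictly positive limit as $\beta\to\infty$.
\end{theorem}

\begin{proof}
\step{1}{Dependence on $\beta$}
The quantities $J_0$, $\mathscr R_\n$ and $\mathscr R_\n^-$ do not involve $\beta$. The operator defined by $\A_\n$ on $X_+$ is affine in $\beta$ and invertible for every $\beta>0$. This proves analyticity.

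For $\beta\geq1$, testing \eqref{edge eq} with $V_\n$ gives $\nm{V_\n}_{X_+}^2+(\beta-1)\nm{QV_\n}_2^2\leq C$. Let $X_+^0\subset X_+$ consist of the functions independent of $v$. As $\beta\to\infty$, $V_\n$ converges weakly to the unique $\theta_\infty\in X_+^0$ with
\begin{equation}\label{scalar eq}
\int_\R a\,\hat\theta_\infty\overline{\hat\theta}\ud\eta=-\int_\R\frac b{i\eta}\overline{\hat\theta}\ud\eta\quad\text{for all }\theta\in X_+^0.
\end{equation}
Hence $\gamma_*\to\gamma_\infty:=-2\mu\big(J_0+(\theta_\infty,\mathscr R_\n^-)\big)$.

\step{2}{Symbols of the BGK model}
From now on $L=1-\Pi$, so that $\mu=1$. Let $W=(1+\rho^2v_1^2)^{-1}$ and $\br{g}=\int gM\ud v$. By parity, $G(\rho e_1)v_2E=(E+m_E)v_2/(1+i\rho v_1)$. We pair this with $v_2$ and use $1-\br{W}=\rho^2\br{v_1^2W}$ and $\br{v_2^2\chi W}=\frac12\br{(v_1^2-1)W}$. The result is
\[
\rho^2m_1=\mathfrak m(\rho):=\frac{\br{W}}{\br{v_1^2W}},\qquad \rho^2m_\chi=\frac{1-\mathfrak m(\rho)}2.
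\]
Since $\rho\partial_\rho W=-2W(1-W)$, we have
\[
\frac{\rho\mathfrak m'}{\mathfrak m}=2\frac{\br{v_1^2W(1-W)}}{\br{v_1^2W}}-2\frac{\br{W(1-W)}}{\br{W}}.
\]
Both $v_1^2$ and $1-W$ are strictly increasing in $|v_1|$. By Chebyshev's integral inequality for the measure $WM\ud v$, the right side is positive. It is at most $2$, and it is at most $C\rho^2$ for $\rho\leq1$. As $\mathfrak m(0)=1$, it follows that $0<\rho\mathfrak m'\leq C\rho^2$ for all $\rho>0$. In particular $m_\chi<0$, so \eqref{ab} gives
\begin{equation}\label{b sign}
b(\eta)<0\quad\text{for }\eta\neq0.
\end{equation}

For $t>0$, put $a_0(t)=2t\,a(t)$. By \eqref{ab},
\[
a_0(t)=\frac2\pi\int_\R\frac{\mathfrak m(t\sqrt{1+u^2})}{(1+u^2)^2}\ud u.
\]
Therefore $a_0(+0)=1$, and the logarithmic slope $j(t)=ta_0'(t)/a_0(t)$ satisfies
\begin{equation}\label{slope}
0\leq j(t)\leq\min(2,Ct^2).
\end{equation}

\step{3}{Factorization}
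For $\re p>0$, define
\[
A(p)=\exp\bigg(\frac1\pi\int_0^\infty\arctan\Big(\frac pt\Big)\frac{j(t)}{t}\ud t\bigg).
\]
The real part of $\arctan(p/t)$ lies in $(0,\pi/2)$, and the singularities at $p=\pm it$ are logarithmic. By \eqref{slope}, $A$ is holomorphic, extends continuously to $\re p\geq0$ and grows at most polynomially. Also $|A|\geq1$, and $A(p)=1+O(|p|)$ near $p=0$.

For $p=i\eta$ with $\eta>0$, the boundary value of $\arctan(p/t)$ is
\[
\frac\pi2\id_{\{t<\eta\}}+\frac i2\ln\Big|\frac{t+\eta}{t-\eta}\Big|.
\]
Since $\int_0^\infty t^{-1}\ln|(t+\eta)/(t-\eta)|\ud t=\pi^2/2$, we obtain
\begin{equation}\label{phase}
|A(i\eta)|^2=a_0(\eta),\qquad 0\leq\arg A(i\eta)\leq\frac\pi2.
\end{equation}
For negative $\eta$ we use $A(-i\eta)=\overline{A(i\eta)}$.

\step{4}{Solution of the dual problem}
We have $\hat\Sigma_0=\sqrt\pi\,(i\eta)^{-1/2}$. Define $\theta_*$ by
\[
\hat\theta_*=\frac{\hat\Sigma_0}{A(i\eta)}-\hat\Sigma=\hat\Sigma_0\Big(\frac1{A(i\eta)}-1\Big)-i\eta\hat\Upsilon.
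\]
The second expression is $O(|\eta|^{1/2})$ near $\eta=0$. It extends to a bounded holomorphic function of $p=i\eta$ in $\re p>0$. The first expression is square integrable at infinity, because $a_0(\eta)\geq c\eta$ and $\Sigma'\in L^2$. By the Paley--Wiener theorem, $\theta_*\in X_+^0$.

We claim that
\begin{equation}\label{dual scalar}
(\theta,\mathscr R_\n^-)=-\frac1{2\pi}\int_\R a\,\hat\theta\,\overline{\hat\theta_*}\ud\eta\quad\text{for all }\theta\in X_+^0.
\end{equation}
The transform of $(\mathscr R_\n^-,1)_\B$ is $a\hat\Sigma-\hat\Sigma_0/(2|\eta|)$. By \eqref{phase}, adding $a\hat\theta_*$ to it gives $\hat\Sigma_0(\overline A-1)/(2|\eta|)$. So for $\theta=\Psi'$ with $\Psi\in C_c^\infty(\R_+)$, the difference of the two sides of \eqref{dual scalar} is
\[
\frac1{4\pi}\int_\R\frac{i\eta}{|\eta|}\overline{\hat\Sigma_0}\,(A-1)\hat\Psi\ud\eta=-\frac1{4\sqrt\pi}\int_\R(i\eta)^{-1/2}\big(A(i\eta)-1\big)\hat\Psi\ud\eta.
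\]
The last integrand is holomorphic in $\re p>0$, continuous up to the axis and rapidly decaying. The integral vanishes by Cauchy's theorem. Lemma \ref{density} extends \eqref{dual scalar} to all of $X_+^0$.

\step{5}{Conclusion}
Take $\theta=\theta_\infty$ in \eqref{dual scalar} and $\theta=\theta_*$ in \eqref{scalar eq}. Then
\[
\gamma_\infty=-\frac1\pi\int_\R\frac b{i\eta}\,\overline{\hat\Sigma+\hat\theta_*}\ud\eta
=-\frac2{\sqrt\pi}\int_0^\infty\frac{b(\eta)}{\eta^{3/2}a_0(\eta)^{1/2}}\sin\Big(\frac\pi4+\arg A(i\eta)\Big)\ud\eta.
\]
This is positive by \eqref{b sign} and \eqref{phase}.
\end{proof}

\section{Remainder Estimate}

We return to $\beta=\alpha/(2-\alpha)$. By linearity, the solution of \eqref{vane eq} is $\phi_e=\phi^T+U\phi^D$. Here $\phi^T$ is the solution for $U=0$, and $\phi^D$ is the solution for $\tau=0$ and $U=1$. Define the remainders
\[
w_\e^T=\phi^T-\tau\id_\Omega\chi,\qquad w_\e^D=\phi^D-2\mu\e^{1/2}z_\e.
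\]
By \eqref{vane eq} and \eqref{duality}, they satisfy
\begin{equation}\label{remainder eq}
\A_\e(w_\e^T,\phi')=-(r_\e,\phi'),\qquad \A_\e(w_\e^D,\phi')=-2\mu\e^{1/2}(r_\e^+,\phi')\quad\text{for all }\phi'\in X.
\end{equation}

\subsection{$L^2$ Estimate}

\begin{lemma}\label{L2}
We have $\nm{w_\e^T}_\e\leq C\e^{1/2}$ and $\nm{w_\e^D}_\e\leq C\e$.
\end{lemma}

\begin{proof}
By Lemma \ref{matching}, $\nm{r_\e}_2+\nm{r_\e^\pm}_2\leq C\e^{1/2}$. Test each equation in \eqref{remainder eq} with its own solution and apply \eqref{energy}.
\end{proof}

\subsection{Convergence to Edge Layer}

\begin{theorem}\label{convergence}
The family $w_\e^T$ has the weak profile $\tau(s)V_{\n(s)}(y)$.
\end{theorem}

\begin{proof}
By Lemma \ref{L2}, every sequence $\e\to0$ has a subsequence along which $w_\e^T$ has a weak profile $\mathscr W$. It suffices to identify $\mathscr W$.

\step{1}{The profile has finite energy}
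Since $w_\e^T$ vanishes outside $\Omega$, we have $\mathscr W=0$ for $y<0$. Let $\Theta_N=\min(N,|\xi|^{-1/2})$. The family $\Theta_N(\e\D)\sigma(w_\e^T)$ has the weak profile $\Theta_N(\D_y)\sigma(\mathscr W)$. By Lemma \ref{L2}, the norm of this profile is bounded independently of $N$. Monotone convergence gives $\mathscr W\in L^2(\Gamma;X_+)$.

\step{2}{The profile solves the edge problem}
Take $\Phi=\Phi_1+\Psi'$ as in Lemma \ref{density}, and a real $g\in C^\infty(\Gamma)$ extended along normals. For small $\e$, let
\[
Z_\e=g\Psi(d/\e)\nabla d,\qquad \phi'_\e=g\Phi_1(d/\e)+\e\dv Z_\e\in X.
\]
Then $\phi'_\e$ has the profile $g\Phi$, and $\sigma(\phi'_\e)=\e\dv Z_\e$. By \eqref{split},
\[
\A_\e(w_\e^T,\phi'_\e)=\Big(w_\e^T,\ \big(\Lambda_b(-\e\D)+\beta Q\big)\phi'_\e+\frac\ell{2\mu}|\D|^{-1}\dv Z_\e\Big).
\]
Only bounded symbols appear on the right. By Lemma \ref{multiplier}, the second entry has the profile
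\[
g(s)\Big(\big(\Lambda_b(-\n\D_y)+\beta Q\big)\Phi+\frac\ell{2\mu}|\D_y|^{-1}\Psi'\Big).
\]
We divide \eqref{remainder eq} by $\e$ and apply \eqref{weak strong} and Lemma \ref{matching}. This gives
\[
\int_\Gamma g\,\A_{\n(s)}(\mathscr W(s),\Phi)\ud s=-\int_\Gamma g\,\tau\,(\mathscr R_{\n(s)},\Phi)\ud s.
\]

The function $g$ is arbitrary, and by Lemma \ref{density} we may let $\Phi$ run through a countable dense subset of $X_+$. So for a.e. $s$, the function $\mathscr W(s)$ solves \eqref{edge eq} with the right side multiplied by $\tau(s)$. Uniqueness gives $\mathscr W=\tau V_\n$.
\end{proof}

\section{Continuum Limit}

\begin{proof}[Proof of Theorem \ref{main 1}]
Existence and uniqueness are contained in Theorem \ref{reduction}. We compute the two contributions to \eqref{force 2}.

\step{1}{Radiometric force}
Since $\sigma(\chi)=0$, we have $\sigma(\phi^T)=\sigma(w_\e^T)$. The first identity in \eqref{duality} and \eqref{remainder eq} give
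\[
-2\int_\Omega\sigma(\phi^T)\ud x'=4\mu\e^{1/2}\big((r_\e,z_\e)+(w_\e^T,r_\e^-)\big).
\]
The limit of $\e^{-1}(r_\e,z_\e)$ is given by \eqref{direct}. By Theorem \ref{convergence}, Lemma \ref{matching} and \eqref{weak strong},
\[
\e^{-1}(w_\e^T,r_\e^-)\to(V_\n,\mathscr R_\n^-)\int_\Gamma\tau\kappa_\Omega\ud s.
\]
Recalling \eqref{gamma} and $2\tau=\tau_+-\tau_-$, we obtain
\begin{equation}\label{thermal}
-2\int_\Omega\sigma(\phi^T)\ud x'=-\gamma_*\e^{3/2}\int_\Gamma(\tau_+-\tau_-)\kappa_\Omega\ud s+o(\e^{3/2}).
\end{equation}

\step{2}{Drag}
The same identities give
\[
\int_\Omega\sigma(w_\e^D)\ud x'=-2\mu\e^{1/2}\big(2\mu\e^{1/2}(r_\e^+,z_\e)+(w_\e^D,r_\e^-)\big).
\]
By \eqref{test bounds}, Lemma \ref{matching} and Lemma \ref{L2}, the right side is $O(\e^2|\ln\e|^{1/2})$. Using \eqref{test bounds} once more, we get
\begin{equation}\label{drag}
-2\int_\Omega\sigma(\phi^D)\ud x'=-4\mu\,\mathcal C_\Omega\,\e+O(\e^2|\ln\e|^{1/2}).
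\end{equation}

\step{3}{Total force}
By \eqref{force 2}, $\F^\e$ is the sum of \eqref{thermal} and $U$ times \eqref{drag}. This proves \eqref{law}. For small $\e$ the quantity \eqref{drag} is non-zero, so $\F^\e$ vanishes for exactly one $U$. Dividing \eqref{thermal} by \eqref{drag} gives \eqref{speed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
By Theorem \ref{nondegenerate}, $\gamma_*$ is a real analytic function of $\beta\in(0,\infty)$ that does not vanish identically. Its zeros therefore have no accumulation point in $(0,\infty)$. The map $\alpha\mapsto\alpha/(2-\alpha)$ is a homeomorphism of $(0,1]$ onto itself, which proves the first assertion. The second follows from \eqref{law} and \eqref{kappa positive}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} G. Allaire and C. Conca, \emph{Boundary layers in the homogenization of a spectral problem in fluid-solid structures}, SIAM J. Math. Anal. 29 (1998), 343--379.

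\bibitem{ASM} K. Aoki, Y. Sone and N. Masukawa, \emph{A rarefied gas flow induced by a temperature field}, in Rarefied Gas Dynamics (J. Harvey and G. Lord, eds.), Oxford University Press, 1995, 35--41.

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{CDD} M. Costabel, M. Dauge and R. Duduchava, \emph{Asymptotics without logarithmic terms for crack problems}, Comm. Partial Differential Equations 28 (2003), 869--926.

\bibitem{Einstein} A. Einstein, \emph{Zur Theorie der Radiometerkr\"afte}, Z. Phys. 27 (1924), 1--6.

\bibitem{EGKM1} R. Esposito, Y. Guo, C. Kim and R. Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. 323 (2013), 177--239.

\bibitem{EGKM2} R. Esposito, Y. Guo, C. Kim and R. Marra, \emph{Stationary solutions to the Boltzmann equation in the hydrodynamic limit}, Ann. PDE 4 (2018), Paper No. 1.

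\bibitem{EGM} R. Esposito, Y. Guo and R. Marra, \emph{Hydrodynamic limit of a kinetic gas flow past an obstacle}, Comm. Math. Phys. 364 (2018), 765--823.

\bibitem{Grubb} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015), 478--528.

\bibitem{GW} Y. Guo and L. Wu, \emph{Geometric correction in diffusive limit of neutron transport equation in 2D convex domains}, Arch. Ration. Mech. Anal. 226 (2017), 321--403.

\bibitem{KGGS} A. Ketsdever, N. Gimelshein, S. Gimelshein and N. Selden, \emph{Radiometric phenomena: from the 19th to the 21st century}, Vacuum 86 (2012), 1644--1662.

\bibitem{Kwasnicki} M. Kwa\'snicki, \emph{Spectral analysis of subordinate Brownian motions on the half-line}, Studia Math. 206 (2011), 211--271.

\bibitem{Maxwell} J. C. Maxwell, \emph{On stresses in rarified gases arising from inequalities of temperature}, Philos. Trans. Roy. Soc. London 170 (1879), 231--256.

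\bibitem{OW} Z. Ouyang and L. Wu, \emph{Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains}, arXiv:2609.00698.

\bibitem{Reynolds} O. Reynolds, \emph{On certain dimensional properties of matter in the gaseous state}, Philos. Trans. Roy. Soc. London 170 (1879), 727--845.

\bibitem{Scandurra} M. Scandurra, \emph{Enhanced radiometric forces}, arXiv:physics/0402011.

\bibitem{TA} S. Taguchi and K. Aoki, \emph{Rarefied gas flow around a sharp edge induced by a temperature field}, J. Fluid Mech. 694 (2012), 191--224.

\bibitem{Takata} S. Takata, \emph{Symmetry of the linearized Boltzmann equation and its application}, J. Stat. Phys. 136 (2009), 751--784.

\bibitem{TTT1} T. Tomita, S. Taguchi and T. Tsuji, \emph{Slow uniform flow of a rarefied gas past an infinitely thin circular disk}, arXiv:2504.13493.

\bibitem{TTT2} T. Tomita, S. Taguchi and T. Tsuji, \emph{Radiometer effect on an infinitely thin circular disk}, arXiv:2610.02896.

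\end{thebibliography}

\end{document}
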